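# CONTINUOUS WEIGHT SELECTION FOR SHALLOW NEURAL NETWORKS AT THE OPTIMAL RATE

Claude

*Autonomous unpublished manuscript*

We determine how well shallow ReLU$^k$ networks approximate the unit ball of their variation (Barron) space when the weights must be continuous functions of the target. Linear methods are continuous but suffer the curse of dimensionality. Sampling and greedy methods avoid the curse but are discontinuous. We prove that with $n$ neurons in fixed dimension $d$, the best $L_2$ error under continuous selection has exact order $n^{-1/2-(2k+1)/(2d)}$. This order is attained by a nonexpansive approximation operator whose weights have a Lipschitz constant polynomial in $n$. The same rate holds in the uniform norm up to a logarithmic factor. The main tool is an $\ell_1$-penalized fit with randomly lowered penalty levels, which we show to be sparse for all targets simultaneously, without any eigenvalue condition on the dictionary. We also study the dependence on $d$ for ReLU networks. For every input distribution on the unit ball, continuous selection retains the dimension-free rate $n^{-1/2}$. For Gaussian inputs it attains $(d/n)^{1/2}$, and a topological argument shows that the factor $d$ cannot be removed.

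**1. Introduction.** Dimension-independent approximation rates are a central part of the theory of neural networks. For an integer $k\ge1$ and $\theta=(\mathbf w,b)\in\mathbb R^{d+1}$, let $g_\theta(\mathbf x)\equiv(\mathbf w'\mathbf x+b)_+^k$. A shallow network with $n$ neurons is a function

$$\sum_{j=1}^n a_jg_{\theta_j},\qquad a_j\in\mathbb R,\quad\theta_j=(\mathbf w_j,b_j)\in\mathbb R^{d+1}.\tag{1.1}$$

Given a Banach function space $X$, the natural class of targets is the unit ball of the variation space,

$$K\equiv\overline{\operatorname{conv}}\{\pm g_\theta:\theta\in\Theta\},\qquad\Theta\equiv S^{d-1}\times[-1,1].\tag{1.2}$$

A *selector* is a map $\Phi:K\to\mathbb R^{n(d+2)}$ that assigns weights $(a_j,\theta_j)_{j\le n}$ to each target $f$. Let $A_\Phi f$ be the resulting network. Define

$$E_n(X)\equiv\inf_{\Phi}\sup_{f\in K}\|f-A_\Phi f\|_X,\qquad E_n^c(X)\equiv\inf_{\Phi\text{ continuous}}\ \sup_{f\in K}\|f-A_\Phi f\|_X.\tag{1.3}$$

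The first quantity has been studied extensively. In a Hilbert space, Maurey's sampling argument gives $E_n\le n^{-1/2}\sup_\Theta\|g_\theta\|$ [Pisier (1981), Jones (1992) and Barron (1993)]. Let $B$ be the Euclidean unit ball of $\mathbb R^d$. After improvements by Makovoz (1996), Bach (2017) and others, the bound

$$E_n(X)\le C_{d,k}\,n^{-\beta},\qquad\beta\equiv\frac12+\frac{2k+1}{2d},\tag{1.4}$$

was proved by Siegel and Xu (2024) for $X=L_2(B)$ and by Siegel (2025) for $X=C(B)$. These arguments choose neurons by sampling, greedy search or discrepancy methods. An arbitrarily small change of $f$ may then produce very different weights.

Continuity of the selector is the requirement of DeVore, Howard and Micchelli (1989), and it can be costly. Kainen, Kůrková and Vogt (2001) showed that no continuous map from $L_p$, $1<p<\infty$, to networks of a given size stays within an additive constant of the best error. Yarotsky (2018) showed that continuous selection halves the exponent with which deep ReLU networks approximate Lipschitz functions. DeVore, Hanin and Petrova (2021) ask for upper and lower bounds under continuous and under Lipschitz selection. Their discussion concerns classical smoothness classes, and they note that many of the same issues arise for shallow networks. Mhaskar (2020) formulates $E_n^c$ for shallow networks. He obtains dimension-independent rates by giving up continuity, and reports the rate $n^{-2/d}$ for a continuous construction with ReLU networks on the sphere.

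Two general approaches to continuous approximation of $K$ are available. Linear methods cannot improve on $n^{-(2k+1)/(2d)}$ for $d\ge2$ [Siegel and Xu (2024)], an exponent that vanishes as $d$ grows. Cohen, DeVore, Petrova and Wojtaszczyk (2022) construct Lipschitz encoders and decoders that attain the entropy rate of any compact set in a Hilbert space, which is $n^{-\beta}$ for $K$. However, their decoder is an abstract Lipschitz extension, and its output is not a network with $O(n)$ neurons. To our knowledge, it has remained open whether continuously selected networks attain even the rate $n^{-1/2}$ on $K$ in general dimension.

In this paper we show that they attain the full rate (1.4) in $L_2(B)$, and that this is the exact order of $E_n^c$. The operator $A_\Phi$ can be taken nonexpansive, like an orthogonal projection. Continuity does have a price, but it appears in the dependence on the dimension. For Gaussian inputs the number of neurons grows by a factor $d$, up to logarithms, in the sense of Theorems 2 and 3 below.

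**2. Overview of the main results.** We write $|\cdot|_p$ for the $\ell_p$ norm and $|\cdot|=|\cdot|_2$. In Theorem 1 and its proof, constants $C$ depend only on $(d,k)$. Elsewhere they are absolute. Their values may change from line to line.

2.1. *The optimal rate in fixed dimension.*

THEOREM 1. *Let $d,k\ge1$ and let $\beta$ be as in (1.4).*

(i) *For all $n\ge1$,*

$$C^{-1}n^{-\beta}\le E_n^c(L_2(B))\le Cn^{-\beta}.\tag{2.1}$$

*The upper bound is attained by a selector $\Phi$ defined on all of $L_2(B)$ such that, for all $f,h\in L_2(B)$,*

$$\|A_\Phi f-A_\Phi h\|\le\|f-h\|,\qquad|\Phi(f)-\Phi(h)|_\infty\le Cn^{2+\beta}\|f-h\|.\tag{2.2}$$

(ii) *For all $n\ge2$,*

$$C^{-1}n^{-\beta}\le E_n^c(C(B))\le Cn^{-\beta}(\log n)^{1+\beta}.$$

REMARK 1. By (2.2), $\|f-A_\Phi(f+e)\|\le Cn^{-\beta}+\|e\|$ for $f\in K$ and every $e\in L_2(B)$. Thus errors in the target are never amplified, and the perturbed target need not belong to $K$.

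REMARK 2. The lower bounds put no restriction on the size of the weights. They follow from the argument of DeVore, Howard and Micchelli (1989) and an embedding theorem of Mao, Siegel and Xu (2024). Our contribution in Theorem 1 is the upper bounds and (2.2).

2.2. *Dependence on the dimension.* In this subsection $k=1$.

THEOREM 2. *Let $\mu$ be a probability measure on $\mathbb R^d$ with finite second moment. For all $n\ge1$,*

$$E_n^c(L_2(\mu))\le Cn^{-1/2}\Big(1+\int|\mathbf x|^2\,d\mu\Big)^{1/2}.\tag{2.3}$$

*The bound is attained by a Lipschitz selector with $\sum_j|a_j|\le1$, $|\mathbf w_j|\le1$ and $|b_j|\le1$.*

For $\mu$ supported in $B$, (2.3) is $Cn^{-1/2}$ in every dimension. For the standard Gaussian measure $\gamma_d$ it is $C(d/n)^{1/2}$, whereas $E_n(L_2(\gamma_d))\le(2/n)^{1/2}$. The next theorem shows that this gap is real.

THEOREM 3. (i) *If $n<d$, then $E_n^c(L_2(\gamma_d))\ge0.3$.*

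(ii) *Let $2\le d\le n\le e^{d/C}$ and $M\ge1$. Every continuous selector with $\sum_j|a_j||\mathbf w_j|\le M$ on $K$ satisfies*

$$\sup_{f\in K}\|f-A_\Phi f\|_{L_2(\gamma_d)}\ge C^{-1}(d/n)^{1/2}\{\log(2nM)\}^{-3/4}.\tag{2.4}$$

Part (i) allows arbitrary weights and shows that the second-moment factor in (2.3) cannot be improved in general. By part (ii), the order $(d/n)^{1/2}$ is sharp up to a logarithmic factor for polynomially bounded weights, over an exponentially long range of $n$.

2.3. *Plan of the paper.* A selector is built in two steps. Section 3 constructs a sparse coefficient vector over a large fixed dictionary, continuous in $f$. Section 4 lets $n$ labeled neurons follow the changing support of this vector, and gives a continuous version of Maurey's bound. Section 5 discusses extensions and limitations. All proofs are in the Appendix.

**3. Sparse fits with random penalty levels.** Let $u_1,\dots,u_N$ be elements of a normed space and put $U\mathbf c\equiv\sum_ic_iu_i$. For an integer $m\ge1$, define

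$$\omega_i\equiv1+2\log\max(1,i/m).\tag{3.1}$$

3.1. *Choice of the penalty levels.* In penalized regression, Zhang and Huang (2008) and Zhang (2010) prove sparsity by counting the variables whose correlation with the residual reaches the penalty level. Zhang (2010) also derives Lipschitz dependence on the response from strong convexity. We use both devices. Their count, however, requires bounds on the sparse eigenvalues of the design, and these fail for a fine grid of neurons. Indeed, with equal penalty levels, a ridge term gives equal coefficients to all copies of a duplicated element.

We remove such ties by lowering the penalty levels by independent exponential variables. Exponential perturbations control near ties in online learning [Kalai and Vempala (2005)] and in graph decomposition [Miller, Peng and Xu (2013)]. Random penalty levels were used for a different purpose by Meinshausen and Bühlmann (2010). Here a single draw must work for every target. Define

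$$\psi(z)\equiv\kappa\min(1,e^{-2z})-I\{z\le-4\},\qquad\kappa\equiv e^{-4}/8.\tag{3.2}$$

LEMMA 1. *Let $\boldsymbol\xi$ be any random vector in $\mathbb R^N$. There exist constants $\lambda_i\in[1,\omega_i]$ and a set $J_0$, containing all $i\le m$ and satisfying $|J_0|\le4m$, such that*

$$\mathbb E\,e^{\Psi(\boldsymbol\xi)}\le e^{5m},\qquad\text{where }\Psi(\mathbf z)\equiv\sum_{i\notin J_0}\psi(\lambda_i+1-|z_i|).\tag{3.3}$$

The function $\Psi$ is large when many of the constraints $|z_i|\le\lambda_i+1$ are nearly tight and none is badly violated. A fit with many active elements would produce exactly this configuration.

3.2. *Squared loss.* Suppose that the $u_i$ lie in a Hilbert space $H$. Let $P$ be the metric projection onto the compact convex set

$$F\equiv\Big\{U\mathbf c:\sum_i\omega_i|c_i|\le1\Big\}.$$

For $f\in H$, consider the weighted elastic net [Zou and Hastie (2005)]

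$$\mathbf c(f)\equiv\arg\min_{\mathbf c}\Big\{\frac12\|Pf-U\mathbf c\|^2+\frac1m\sum_i\lambda_i|c_i|+\frac{|\mathbf c|^2}{4m}\Big\},\tag{3.4}$$

with residual $r(f)\equiv Pf-U\mathbf c(f)$. The set of nearly active indices is

$$J(f)\equiv\{i:i\le m\text{ or }m|\langle u_i,r(f)\rangle|\ge\lambda_i-1\}.$$

THEOREM 4. *Suppose $\|u_i\|\le1$ for $i>m$. There exist $\lambda_i\in[1,\omega_i]$ such that, for all $f,h\in H$,*

$$\|f-U\mathbf c(f)\|\le\operatorname{dist}(f,F)+2m^{-1/2},\qquad|\mathbf c(f)|_1\le2,\tag{3.5}$$

$$\operatorname{supp}\mathbf c(f)\subseteq J(f),\qquad|J(f)|\le Cm,\tag{3.6}$$

$$\|U\mathbf c(f)-U\mathbf c(h)\|^2+\|r(f)-r(h)\|^2+m^{-1}|\mathbf c(f)-\mathbf c(h)|^2\le\|f-h\|^2.\tag{3.7}$$

*Moreover, $m|\langle u_i,r(f)\rangle|\ge\lambda_i$ whenever $c_i(f)\ne0$.*

No condition is imposed on the inner products of the $u_i$, or on the norms of the first $m$ of them.

3.3. *General norms.* In a Banach space, a covering condition takes the place of the Hilbert geometry.

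THEOREM 5. *Let $u_1,\dots,u_N$ lie in a Banach space $X$, and let $\tau>0$. Suppose that $\{(\nu(u_i))_{i\le N}:\|\nu\|_{X^*}\le1\}$ can be covered by at most $e^m$ balls of radius $\tau$ in $\ell_\infty^N$. Let $T$ be the set of $f\in X$ within distance $\tau$ of $\{U\mathbf c:|\mathbf c|_1\le1\}$. Then there is a continuous map $\mathbf c:T\to\mathbb R^N$ such that*

$$|\operatorname{supp}\mathbf c(f)|\le Cm,\qquad\|f-U\mathbf c(f)\|\le3\tau\omega_N.$$

**4. From sparse vectors to network weights.** In this section $\{g_\theta:\theta\in\mathbb R^{d+1}\}$ may be any family in a normed space.

4.1. *Assigning neurons.* Fix parameters $\theta^1,\dots,\theta^N$, not necessarily distinct. Suppose that $\mathbf c\in\mathbb R^N$ and $\boldsymbol\alpha\in[0,1]^N$ satisfy

$$|\boldsymbol\alpha|_1\le m,\qquad c_i=0\ \text{ unless }\ \alpha_i=1.\tag{4.1}$$

Lay intervals of lengths $4\alpha_i$ end to end, with endpoints $t_i\equiv4\sum_{l\le i}\alpha_l$, and station neuron $j$ at the integer $j$. For $1\le j\le4m$, put

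$$\theta_j\equiv\sum_i\big(\min\{1,\,j-t_{i-1},\,t_i-j\}\big)_+\theta^i,\qquad a_j\equiv\sum_ic_i\big(1-|j-t_{i-1}-2|\big)_+.\tag{4.2}$$

In this way a neuron changes its inner weights only while its outer weight is zero.

PROPOSITION 1. *Under (4.1),*

$$\sum_{j\le4m}a_jg_{\theta_j}=\sum_ic_ig_{\theta^i},\qquad\sum_j|a_j|\le|\mathbf c|_1,$$

*and each $\theta_j$ lies on a segment $[0,\theta^i]$. If $\Delta$ denotes the difference between the values for two pairs satisfying (4.1), one of which is $(\mathbf c,\boldsymbol\alpha)$, then*

$$|\Delta a_j|\le|\Delta\mathbf c|_1+4|\mathbf c|_1|\Delta\boldsymbol\alpha|_1,\qquad|\Delta\theta_j|_\infty\le8|\Delta\boldsymbol\alpha|_1\max_i|\theta^i|_\infty.\tag{4.3}$$

REMARK 3. Suppose that only an $m$-sparse vector $\mathbf c$ is given. For $\epsilon>0$, put $\alpha_i=\min(1,|c_i|/\epsilon)$ and replace $c_i$ by $\operatorname{sgn}(c_i)(|c_i|-\epsilon)_+$. Then (4.1) holds, and the represented function changes by at most $m\epsilon\max_i\|g_{\theta^i}\|$. Hence a continuous (or Lipschitz) $m$-sparse coefficient map yields a continuous (or Lipschitz) selector with $4m$ neurons, at an arbitrarily small additional error.

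4.2. *A continuous version of Maurey's bound.* For a subset $D$ of a Hilbert space, define its Gaussian width by

$$W(D)\equiv\sup_{D_0}\mathbb E\max_{g\in D_0}|\langle G,g\rangle|,$$

where $D_0\subseteq D$ is finite and $G$ is a standard Gaussian vector in its span.

THEOREM 6. *Let $X$ be a Hilbert space, and let $\Theta\subseteq\mathbb R^{d+1}$ be any set for which $D=\{g_\theta:\theta\in\Theta\}$ is totally bounded. For $K=\overline{\operatorname{conv}}(\pm D)$,*

$$E_n^c(X)\le CW(D)n^{-1/2}.$$

*The bound is attained by a Lipschitz selector with $\sum_j|a_j|\le1$ and $\theta_j\in[0,1]\cdot\Theta$.*

Thus the Gaussian width replaces the radius of $D$ in Maurey's bound. The proof combines the random-section method for Gelfand widths [Pajor and Tomczak-Jaegermann (1986) and Carl and Pajor (1988)] with the piecewise linearity of parametric linear programs [Walkup and Wets (1969)].

**5. Discussion.** We comment on other activation functions, on computation and on the remaining gaps.

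5.1. *Sigmoidal networks.* Let $g_\theta(\mathbf x)=\sigma(\mathbf w'\mathbf x+b)$, where $\sigma$ is nondecreasing with limits $0$ and $1$. Take $\Theta=\mathbb R^{d+1}$ and any probability measure $\mu$ on $B$. Then $D$ is a bounded VC-subgraph class of index $O(d)$. It is therefore totally bounded in $L_2(\mu)$, and $W(D)\le C\sqrt d$ by Dudley's entropy integral [van der Vaart and Wellner (1996)].

Barron (1993) proved that $f-f(0)\in2K$ when the Fourier magnitude distribution of $f$ has first moment at most one. Theorem 6 thus gives continuous selection with error $C(d/n)^{1/2}$ on his original class, normalized by $f(0)=0$.

5.2. *Computation.* For fixed $(d,k)$, the dictionary used for Theorem 1(i) has size polynomial in $n$. Given the inner products $\langle f,u_i\rangle$, the selector consists of two convex quadratic programs followed by (4.2). The penalty levels are drawn once, and the draw succeeds with probability at least $1/3$.

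5.3. *Remaining gaps.* We have not removed the logarithmic factors in Theorems 1(ii) and 3(ii), or the dependence on $M$ in (2.4). The selector of Theorem 2 is Lipschitz, but we give no bound on its Lipschitz constant. The exponent $2+\beta$ in (2.2) has not been optimized.

## APPENDIX

We first prove the general results, in the order Lemma 1, Theorems 4 and 5, Proposition 1 and Theorem 6. Theorems 1, 2 and 3 follow.

PROOF OF LEMMA 1. Let $\mathcal E$ be a standard exponential variable, let $a\in\mathbb R$, and put $Z=a-\mathcal E$ and $p=\mathbb P\{Z\le-4\}$. For $z\ge0$,

$$\mathbb P\{Z\le z\}=\min(1,e^{z-a})\le e^{z+4}p.$$

It follows that

$$\mathbb E\min(1,e^{-2Z})=\int_0^\infty2e^{-2z}\,\mathbb P\{Z\le z\}\,dz\le2e^4p.$$

Since $e^{\psi(z)}\le1+2\kappa\min(1,e^{-2z})-I\{z\le-4\}/2$, we obtain

$$\mathbb E\,e^{\psi(a-\mathcal E)}\le1+4\kappa e^4p-p/2=1\qquad\text{for all }a\in\mathbb R.\tag{A.1}$$

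For $i>m$, let $Y_i=\omega_i-\mathcal E_i$, where the $\mathcal E_i$ are standard exponential variables independent of each other and of $\boldsymbol\xi$. By (A.1) and Fubini's theorem,

$$V\equiv\mathbb E_{\boldsymbol\xi}\exp\Big\{\sum_{i>m}\psi(Y_i+1-|\xi_i|)\Big\}$$

has expectation at most one. The set $J_1=\{i>m:Y_i<1\}$ has expected size $\sum_{i>m}(m/i)^2\le m$. By Markov's inequality, $V\le3$ and $|J_1|\le3m$ hold together with probability at least $1/3$.

Fix such an outcome. Let $J_0=J_1\cup\{i:i\le m\}$, and put $\lambda_i=1$ on $J_0$ and $\lambda_i=Y_i$ elsewhere. Since $\psi\ge-1$, we have $\mathbb Ee^{\Psi(\boldsymbol\xi)}\le e^{3m}V\le e^{5m}$. $\square$

PROOF OF THEOREM 4. Let $G$ be a standard Gaussian vector in the span of the $u_i$. Apply Lemma 1 to $\xi_i=\langle u_i,G\rangle$, and fix the resulting $\lambda_i$ and $J_0$.

Let $f\in H$, $\mathbf c=\mathbf c(f)$ and $r=r(f)$. Since $Pf\in F$ and $1\le\lambda_i\le\omega_i$, the minimum in (3.4) is at most $5/(4m)$. Hence $\|r\|^2\le5/(2m)$ and $|\mathbf c|_1\le5/4$, which proves (3.5).

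Put $z_i=m\langle u_i,r\rangle$. The optimality conditions for (3.4) are

$$z_i\in\lambda_i\,\partial|c_i|+c_i/2.\tag{A.2}$$

Thus $|z_i|\ge\lambda_i$ when $c_i\ne0$, and $\zeta_i\equiv\lambda_i+1-|z_i|\ge0$ for every $i$.

To bound $|J(f)|$ we use a Gaussian change of measure, as in PAC-Bayesian bounds [Catoni (2007)]. The vector $mr$ lies in the span of the $u_i$. By (3.3) and Jensen's inequality,

$$e^{5m}\ge\mathbb Ee^{\Psi(\boldsymbol\xi)}=\mathbb E\exp\Big\{\Psi(\mathbf z+\boldsymbol\xi)-\langle mr,G\rangle-\frac{\|mr\|^2}2\Big\}\ge\exp\Big\{\mathbb E\Psi(\mathbf z+\boldsymbol\xi)-\frac{5m}4\Big\}.\tag{A.3}$$

For $i\notin J_0$, the variable $\xi_i$ is centered Gaussian with variance at most one. With probability at least $1/2$ we have $|z_i+\xi_i|\ge|z_i|$. On the other hand, $\lambda_i+1-|z_i+\xi_i|\le-4$ requires $|\xi_i|\ge\zeta_i+4$. Since $e^{-8}\le\kappa/4$,

$$\mathbb E\,\psi(\lambda_i+1-|z_i+\xi_i|)\ge\frac\kappa2e^{-2\zeta_i}-e^{-(\zeta_i+4)^2/2}\ge\frac\kappa4e^{-2\zeta_i}.$$

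Together with (A.3), this gives $\sum_{i\notin J_0}e^{-2\zeta_i}\le25m/\kappa$. Every $i\in J(f)\setminus J_0$ has $\zeta_i\le2$, so

$$|J(f)|\le4m+25e^4m/\kappa.$$

This proves (3.6).

Finally, let $\Delta$ denote the difference between values at $f$ and at $h$. By (A.2) and the monotonicity of subdifferentials, $\langle U\Delta\mathbf c,\Delta r\rangle\ge|\Delta\mathbf c|^2/(2m)$. Expanding the left side of

$$\|U\Delta\mathbf c+\Delta r\|^2=\|Pf-Ph\|^2\le\|f-h\|^2$$

yields (3.7). $\square$

PROOF OF THEOREM 5. Let $\mathcal N$ be the set of centers of the covering balls, divided by $\tau$. Apply Lemma 1 with $\boldsymbol\xi$ uniform on $\mathcal N$. Then $\Psi(\mathbf z)\le6m$ for every $\mathbf z\in\mathcal N$.

Put $\eta=\tau/(3\omega_N)$, and let $\mathbf c(f)$ minimize

$$\|f-U\mathbf c\|+\tau\sum_i\lambda_i|c_i|+\eta|\mathbf c|^2/2.$$

Strong convexity gives $\eta|\mathbf c(f)-\mathbf c(h)|^2\le2\|f-h\|$, so the map is continuous. For $f\in T$, the minimum is at most $\tau+\tau\omega_N+\eta/2\le3\tau\omega_N$. This proves the error bound and also gives $\eta|\mathbf c(f)|_1\le\tau$.

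By optimality, there is $\nu$ in the unit ball of $X^*$ with $\nu(u_i)\in\tau\lambda_i\,\partial|c_i|+\eta c_i$ for all $i$. Choose $\mathbf z\in\mathcal N$ with $|z_i-\nu(u_i)/\tau|\le1$ for all $i$. Then $\lambda_i+1-|z_i|$ is at least $-1$ for every $i$, and at most $2$ when $c_i\ne0$. Every term of $\Psi(\mathbf z)$ is therefore nonnegative, and each term with $c_i\ne0$ is at least $\kappa e^{-4}$. Hence

$$|\operatorname{supp}\mathbf c(f)|\le4m+6e^4m/\kappa.\qquad\square$$

PROOF OF PROPOSITION 1. The $i$th summand of $\theta_j$ vanishes unless $t_{i-1}<j<t_i$. Thus at most one summand is nonzero, and its scalar factor lies in $[0,1]$.

If the $i$th summand of $a_j$ is nonzero, then $t_i=t_{i-1}+4$ and $t_{i-1}+1<j<t_i-1$, so that $\theta_j=\theta^i$. If $c_i\ne0$, then $t_{i-1}+2\in[2,4m-2]$, and hence

$$\sum_{j=1}^{4m}(1-|j-t_{i-1}-2|)_+=1.$$

These facts prove the representation and the bound on $\sum_j|a_j|$.

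Each scalar factor in (4.2) changes by at most $\max_i|\Delta t_i|\le4|\Delta\boldsymbol\alpha|_1$. At most two indices $i$ contribute to $\Delta\theta_j$. This gives (4.3). $\square$

PROOF OF THEOREM 6. We may assume $0<W(D)<\infty$. Since $\sup_D\|g\|\le\sqrt{\pi/2}\,W(D)$, the zero network suffices for $n<8$. Otherwise let $m=\lfloor n/4\rfloor-1$.

Let $u_1,\dots,u_N$ list a finite $\epsilon$-net in $D$ together with its negatives. Let $\mathcal S$ be the probability simplex in $\mathbb R^N$, and put $K_0=U\mathcal S$. The $M^*$ bound [Vershynin (2018), Theorem 9.4.2] provides a linear map $\Gamma$ from the span of $K_0$ to $\mathbb R^m$ such that

$$\|h\|\le CW(D)m^{-1/2}\qquad\text{for all }h\in K_0\cap\ker\Gamma.\tag{A.4}$$

Define $L\mathbf c=(\Gamma U\mathbf c,\sum_ic_i)\in\mathbb R^{m+1}$. Up to scaling, $\ker L$ contains finitely many nonzero vectors of minimal support. Choose $\mathbf p\in\mathbb R^N$ orthogonal to none of them. For $\mathbf z\in\Gamma K_0$, minimize $\mathbf p'\mathbf c$ over the polytope $\{\mathbf c\ge0:L\mathbf c=(\mathbf z,1)\}$. Every edge of this polytope is parallel to a kernel vector of minimal support. The minimizer $\mathbf c^*(\mathbf z)$ is therefore a unique vertex, and it has at most $m+1$ nonzero entries.

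By complementary slackness, a point $\mathbf c\in\mathcal S$ is such a minimizer if and only if some $\mathbf y$ satisfies $L'\mathbf y\le\mathbf p$ with equality on $\operatorname{supp}\mathbf c$. The set of all minimizers is thus a union of faces of $\mathcal S$. The map $\Gamma U$ is a bijection from this compact set onto $\Gamma K_0$. Its inverse $\mathbf c^*$ is continuous, and is affine on each of finitely many polytopes covering the convex set $\Gamma K_0$. Hence $\mathbf c^*$ is Lipschitz.

Let $P_0$ be the metric projection onto $K_0$, and put $\mathbf c(f)=\mathbf c^*(\Gamma P_0f)$. Since $(P_0f-U\mathbf c(f))/2\in K_0\cap\ker\Gamma$, (A.4) gives

$$\|f-U\mathbf c(f)\|\le\epsilon+2CW(D)m^{-1/2},\qquad f\in K.$$

Take $\epsilon$ small, absorb the signs of the $u_i$ into the coefficients, and apply Remark 3 with $4(m+1)\le n$ neurons. $\square$

PROOF OF THEOREM 1. In the upper bounds we may assume that $n$ is large, since the zero network handles bounded $n$. Unused neurons receive zero weights. Let $S$ be the boundary of $[-1,1]^{d+1}$. By homogeneity, every $g_\theta$ with $\theta\in\Theta$ equals $t\,g_{\bar\theta}$ for some $\bar\theta\in S$ and $0<t\le1$.

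*Step 1: a multiscale dictionary.* We interpolate in the parameter, following Siegel and Xu (2024). Put $s=k+1/2$, so that $\beta=1/2+s/d$. At level $j$, divide each facet of $S$ into $2^{jd}$ dyadic cubes. For such a cube $Q$, let

$$I_Q(\theta)=\sum_vL_{Q,v}(\theta)\,g_v$$

be the tensor-product Lagrange interpolant of $\theta\mapsto g_\theta$, of degree $k$ in each variable, at $(k+1)^d$ equispaced nodes $v$. On $Q$ we have $\sum_v|L_{Q,v}|\le C$. We claim that

$$\|g_\theta-I_Q(\theta)\|_{L_2(B)}\le C2^{-js},\qquad\theta\in Q.\tag{A.5}$$

Fix $\mathbf x\in B$. If $\mathbf w'\mathbf x+b$ has no zero as $(\mathbf w,b)$ ranges over $Q$, then $g_\theta(\mathbf x)$ is a polynomial of degree at most $k$ on $Q$, and the interpolation is exact. Otherwise $|\mathbf w'\mathbf x+b|\le C2^{-j}$ throughout $Q$, and the error at $\mathbf x$ is at most $C2^{-jk}$. For fixed $\theta\in S$, the set $\{\mathbf x\in B:|\mathbf w'\mathbf x+b|\le C2^{-j}\}$ has measure at most $C2^{-j}$. Indeed, either $|\mathbf w|\ge1/2$, or $|b|=1$ and $|\mathbf w'\mathbf x+b|\ge1/2$ on $B$. This proves (A.5).

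Let $Q^+$ be the parent of $Q$, and put $h_{Q,v}=g_v-I_{Q^+}(v)$. By (A.5), $\|h_{Q,v}\|\le C_12^{-js}$ at level $j$. Interpolation on $Q$ reproduces the polynomial $I_{Q^+}$, so

$$I_Q(\theta)-I_{Q^+}(\theta)=\sum_vL_{Q,v}(\theta)\,h_{Q,v}.\tag{A.6}$$

Fix a level $j_0$, and let $m=2(d+1)(k+1)^d2^{j_0d}$ be the number of pairs $(Q,v)$ at this level. Let $j_1$ be the least integer with $2^{(j_1-j_0)s}\ge\sqrt m$. Define $u_1,\dots,u_N$ by listing, in order of level,

$$2^{j_0s}g_v\quad\text{at level }j_0,\qquad C_1^{-1}2^{js}h_{Q,v}\quad\text{at levels }j_0<j\le j_1.$$

Then $\|u_i\|\le1$ for $i>m$. Indices at level $j$ are at most $2m2^{(j-j_0)d}$, so they satisfy $\omega_i\le C(1+j-j_0)$.

Given $\theta\in S$, sum (A.6) along nested cubes containing $\theta$. This expresses its level-$j_1$ interpolant as $U\mathbf c$, where

$$\sum_i\omega_i|c_i|\le C\sum_{j\ge j_0}(1+j-j_0)2^{-js}\le R\equiv C_22^{-j_0s}.$$

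By (A.5), and since $F$ is convex and symmetric,

$$\sup_{f\in K}\operatorname{dist}(f,RF)\le CRm^{-1/2}\le Cm^{-\beta}.\tag{A.7}$$

*Step 2: the upper bound in (i).* Apply Theorem 4 to this dictionary and set $Af=R\,U\mathbf c(f/R)$. By (3.7), $A$ is nonexpansive. By (3.5) and (A.7), its error on $K$ is at most $Cm^{-\beta}$.

Put $\alpha_i=1$ for $i\le m$, and

$$\alpha_i=\min\big\{1,\ (m|\langle u_i,r(f/R)\rangle|-\lambda_i+1)_+\big\},\qquad i>m.$$

By Theorem 4, $\alpha_i=1$ on the support of $\mathbf c(f/R)$, and $\boldsymbol\alpha$ has at most $Cm$ nonzero entries. For two targets $f$ and $h$, (3.6) and (3.7) give

$$|\Delta\mathbf c|_1\le Cm\|f-h\|/R,\qquad|\Delta\boldsymbol\alpha|_1\le Cm^2\|f-h\|/R.$$

Each $Ru_i$ is a fixed combination of at most $(k+1)^d+1$ neurons with parameters in $S$. Its coefficients are bounded by $CR2^{j_1s}\le C\sqrt m$. Treat these neurons as separate entries, each carrying the value $\alpha_i$. Proposition 1 then represents $Af$ exactly by at most $C_3m$ neurons. By (4.3), their weights have Lipschitz constant at most

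$$Cm^{5/2}/R\le Cm^{2+\beta}.$$

Taking the largest $j_0$ with $C_3m\le n$ proves the upper bound in (2.1), and (2.2).

*Step 3: the upper bound in (ii).* Siegel (2025, Theorem 3) proves that every $f\in K$ is within $Cl^{-\beta}$, in $C(B)$, of a network with $l$ neurons satisfying $\theta_j\in\Theta$ and $\sum_j|a_j|\le1$. Round the weights to accuracy $l^{-\beta-1}$. It follows that, for $l\ge2$, $K$ is covered by $e^{Cl\log l}$ balls of radius $Cl^{-\beta}$ in $C(B)$.

We transfer this bound to the functions

$$F_\nu(\theta)=\int_Bg_\theta(\mathbf x)\,d\nu(\mathbf x),$$

where $\nu$ has total variation at most one. On a facet of $S$, write the $d$ free coordinates of $\theta$ as $\sqrt d\,\mathbf y$, so that $\mathbf y\in B$. For fixed $\mathbf x$, we have $g_\theta(\mathbf x)=(\mathbf p'\mathbf y+q)_+^k$ with $|\mathbf p|,|q|\le C$. If $|q|\le|\mathbf p|$, this function of $\mathbf y$ belongs to $CK$. Otherwise it agrees on $B$ with a polynomial of degree at most $k$ with bounded coefficients.

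On each facet, $F_\nu$ is therefore the restriction of an element of $CK$ plus such a polynomial. There are $2(d+1)$ facets. Hence the functions $F_\nu$ are covered by $e^{Cl\log l}$ balls of radius $\tau=Cl^{-\beta}$ in the uniform norm on $S$. By homogeneity the same holds on $\Theta$.

Take $m=\lfloor n/C\rfloor$ and $l=\lfloor m/(C\log m)\rfloor$ with sufficiently large constants. The map $\theta\mapsto g_\theta$ is Lipschitz from $\Theta$ to $C(B)$, so its image contains a $\tau$-net $u_1,\dots,u_N$ with $N\le m^C$. Theorem 5 applies to this net with $K\subseteq T$. Together with Remark 3, it gives a continuous selector with at most $n$ neurons and error at most

$$C\tau\log m\le Cn^{-\beta}(\log n)^{1+\beta}.$$

*Step 4: the lower bounds.* By Mao, Siegel and Xu (2024, Theorem 1), the restriction to $B$ of a function $f$ in the Sobolev space $H^{d\beta}(\mathbb R^d)$ lies in $C\|f\|_{H^{d\beta}}K$.

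Let $V$ be spanned by $n(d+2)+1$ disjointly supported translates, inside $B$, of a smooth bump rescaled to width $C^{-1}n^{-1/d}$. Scaling and interpolation between integer orders give $\|f\|_{H^{d\beta}}\le Cn^\beta\|f\|_{L_2(B)}$ on $V$. Thus $K$ contains the $L_2$ sphere of $V$ of radius $C^{-1}n^{-\beta}$.

If $\Phi$ is continuous, the Borsuk–Ulam theorem gives a point $f$ of this sphere with $\Phi(f)=\Phi(-f)$. At one of $\pm f$, the $L_2$ error is at least the radius. The same argument applies to $X=C(B)$. Indeed, the closed convex hull in $C(B)$ is compact, so it equals the closed convex hull in $L_2(B)$, and $\|\cdot\|_{L_2(B)}\le C\|\cdot\|_{C(B)}$. $\square$

PROOF OF THEOREM 2. Let $\Sigma$ be the second-moment matrix of $(\mathbf x,1)$ under $\mu$. Since $t\mapsto t_+$ is $1$-Lipschitz,

$$\|g_\theta-g_{\vartheta}\|_{L_2(\mu)}\le|\Sigma^{1/2}(\theta-\vartheta)|.$$

In particular, $D=\{g_\theta:\theta\in\Theta\}$ is compact. Let $\mathbf Z\sim N(0,I_{d+1})$. Since $g_0=0$, symmetry and the Sudakov–Fernique inequality give

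$$W(D)\le2\,\mathbb E\sup_{\theta\in\Theta\cup\{0\}}\theta'\Sigma^{1/2}\mathbf Z\le2\sqrt2\,(\operatorname{trace}\Sigma)^{1/2}.$$

The conclusion follows from Theorem 6. $\square$

PROOF OF THEOREM 3. Let $\varphi(t)=|t|/2=\{t_++(-t)_+\}/2$. Then $\varphi(\mathbf v'\mathbf x)\in K$ for every unit vector $\mathbf v$.

(i) Let $\mathbf w_j(\mathbf v)$ be the inner weights selected for $\varphi(\mathbf v'\mathbf x)$. They are continuous and even in $\mathbf v$. Since $n<d$, the odd map $\mathbf v\mapsto(\mathbf v'\mathbf w_j(\mathbf v))_{j\le n}$ has a zero on $S^{d-1}$ by the Borsuk–Ulam theorem. At this zero, the network is independent of $\mathbf v'\mathbf x$ under $\gamma_d$. The squared error is therefore at least

$$\operatorname{Var}\varphi(\mathbf v'\mathbf x)=(1-2/\pi)/4>0.09.$$

(ii) *Step 1: a family of targets.* Let $p=\lfloor c_0d\rfloor$ for a small absolute constant $c_0>0$, and let $q=\lceil2n/(p+1)\rceil$. Take $C$ large in the hypothesis $2\le d\le n\le e^{d/C}$. Then $d$ is large, $p\ge1$, $q\le n$ and $q\le Cn/d$.

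There are subspaces $V_1,\dots,V_q$ of dimension $p+1$ such that

$$|\mathbf u'\mathbf v|\le1/4\qquad\text{for unit vectors }\mathbf u\in V_i,\ \mathbf v\in V_l,\ i\ne l.\tag{A.8}$$

To see this, apply independent uniform rotations to a fixed subspace and to a $1/4$-net of its unit sphere of size at most $9^{p+1}$. It suffices that inner products between points of distinct rotated nets be at most $1/8$ in absolute value. This fails with probability at most $2q^29^{2(p+1)}e^{-d/128}<1$.

For a tuple $\mathbf v=(\mathbf v_1,\dots,\mathbf v_q)$ of unit vectors $\mathbf v_i\in V_i$, define

$$f_{\mathbf v}(\mathbf x)=q^{-1}\sum_i\varphi(\mathbf v_i'\mathbf x)\in K.$$

The weights $\Phi(f_{\mathbf v})$ are continuous in $\mathbf v$ and even in each $\mathbf v_i$.

*Step 2: a target whose directions are missed.* Define $\mathbf y_i(\mathbf v)\in\mathbb R^n$ by

$$y_{ij}=\operatorname{sgn}(\mathbf w_j'\mathbf v_i)\big(|\mathbf w_j'\mathbf v_i|-\tfrac45|\mathbf w_j|\big)_+.$$

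This vector is continuous in $\mathbf v$, odd in $\mathbf v_i$ and even in the other arguments. By (A.8), $|\mathbf v_i\pm\mathbf v_l|\le\sqrt{5/2}<8/5$ for $i\ne l$. Consequently $\mathbf y_1,\dots,\mathbf y_q$ have disjoint supports.

We use the Borsuk–Ulam theorem for products of spheres [Fadell and Husseini (1988)]. It states that a continuous map $(S^p)^q\to(\mathbb R^p)^q$ has a zero if, for every $i$, its $i$th component is odd in the $i$th argument and even in the others.

Let $\Gamma$ be a $p\times n$ Vandermonde matrix with distinct nodes. The theorem gives a tuple $\mathbf v$ with $\Gamma\mathbf y_i=0$ for all $i$. Any $p$ columns of $\Gamma$ are linearly independent, so each nonzero $\mathbf y_i$ has at least $p+1$ nonzero entries. At most $n/(p+1)\le q/2$ of the vectors can thus be nonzero. For this $\mathbf v$, the set $I=\{i:\mathbf y_i=0\}$ satisfies

$$|I|\ge q/2,\qquad|\mathbf w_j'\mathbf v_i|\le\tfrac45|\mathbf w_j|\quad\text{for all }i\in I,\ j\le n.\tag{A.9}$$

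*Step 3: a test function.* Expand $\varphi=\sum_l\widehat\varphi_lh_l$ in the orthonormal Hermite polynomials. The odd coefficients vanish. Since $\varphi''$ is the unit point mass at zero, for even $l\ge2$,

$$\widehat\varphi_l^{\,2}=\frac{h_{l-2}(0)^2}{2\pi l(l-1)}=\frac{2^{-(l-2)}}{2\pi l(l-1)}\binom{l-2}{l/2-1}\ge C^{-1}l^{-5/2}.$$

For an integer $L\ge1$, the tail $\varphi_L=\sum_{l>L}\widehat\varphi_lh_l$ therefore has norm $\rho\ge C^{-1}L^{-3/4}$. Put

$$T(\mathbf x)=\sum_{i\in I}\varphi_L(\mathbf v_i'\mathbf x).$$

For unit vectors $\mathbf u_1,\mathbf u_2$, the inner product of $h_l(\mathbf u_1'\mathbf x)$ and $h_{l'}(\mathbf u_2'\mathbf x)$ equals $(\mathbf u_1'\mathbf u_2)^l$ when $l=l'$, and is zero otherwise. Only even degrees occur in $\varphi$, so all cross terms in $\langle f_{\mathbf v},T\rangle$ are nonnegative. Also, $g_{\theta_j}$ is a function of $\mathbf w_j'\mathbf x$ with standard deviation at most $|\mathbf w_j|$. Using (A.8) and (A.9), we find

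$$\langle f_{\mathbf v},T\rangle\ge\rho^2/2,\qquad\|T\|^2\le q\rho^2(1+q4^{-L}),\qquad|\langle A_\Phi f_{\mathbf v},T\rangle|\le qM\rho\,(4/5)^L.$$

Choose $L=\lceil C\log(2nM)\rceil$ with $C$ large enough that $q4^{-L}\le1$ and $qM(4/5)^L\le\rho/4$. By the Cauchy–Schwarz inequality,

$$\|f_{\mathbf v}-A_\Phi f_{\mathbf v}\|\ge\frac{\rho^2/4}{\rho\sqrt{2q}}\ge C^{-1}(d/n)^{1/2}L^{-3/4}.$$

This is (2.4). $\square$
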